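\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathfrak{c}_l}
\newcommand{\cg}{\mathfrak{c}_r}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Ergodic problems for noncoercive and for viscous\\
contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set $\CC$ of constants $c$ for which
\[
H(x,u(x),Du(x))=c
\]
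has a viscosity solution on a closed manifold. For Tonelli Hamiltonians that are Lipschitz in $u$, Wang and Yan proved that $\CC$ is an interval whose endpoints are given by min-max formulas.

We prove this for continuous Hamiltonians that need not be coercive or convex in $p$, or monotone in $u$. The only bound on $H$ is a one-sided one along a finite family of vector fields. We determine exactly the families for which the result holds: they must be controllable and must not be tangent to a submanifold of lower dimension. If only controllability fails, every closed subset of $\R$ occurs as $\CC$.

We also prove the result in the presence of a degenerate Bellman--Isaacs diffusion with $\beta$-H\"older coefficients, when $H$ grows like $|p|^m$ and $m+\beta>2$. This range is optimal in dimension at least two. No comparison principle is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

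\subsection{Assumptions and main results}

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n\geqslant1$, and $H=H(x,u,p)$ is a continuous function on $T^*M\times\R$. We consider
\begin{equation}\tag{$E_c$}\label{E}
G(x,D^2u(x))+H(x,u(x),Du(x))=c,\quad x\in M,
\end{equation}
where
\[
G(x,X)=\inf_{\mu}\sup_{\nu}\big\{-\tr(A_{\mu\nu}(x)X)\big\}.
\]
Here $\{A_{\mu\nu}\}$ is a uniformly bounded, equicontinuous family of fields of symmetric nonnegative endomorphisms of $TM$. The choice $G=0$ gives the contact Hamilton-Jacobi equation. We work in either of two settings.

\medskip
\noindent\textbf{Setting I: first order equations without coercivity.}
Let $G=0$, and let $\Z$ be a nonempty finite family of smooth vector fields on $M$. A \emph{path} is a finite concatenation of integral curves of fields of $\Z$, each run forward in time. We assume:
\begin{itemize}
\item[\textbf{(Z1)}] Non-integrability: there is no nonempty embedded submanifold of dimension less than $n$ (points included) to which all $Z\in\Z$ are everywhere tangent;
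\item[\textbf{(Z2)}] Controllability: for all $x,y\in M$ there is a path from $x$ to $y$;
\item[\textbf{(Z3)}] One-sided bound: for each $k\in\R$ there is a continuous $\rho_k:\R\to[1,+\infty)$ with $\int_{-\infty}^0 dr/\rho_k(r)=\int_0^{+\infty}dr/\rho_k(r)=+\infty$ such that
\[
H(x,u,p)\leqslant k\quad\Longrightarrow\quad \langle Z(x),p\rangle\leqslant\rho_k(u)\ \text{ for all } Z\in\Z .
\]
\end{itemize}
H\"ormander's bracket condition implies (Z1). Condition (Z3) holds whenever
\begin{equation}\label{lin}
H(x,u,p)\geqslant\max_{Z\in\Z}\langle Z(x),p\rangle-\lambda(1+|u|)
\end{equation}
for some $\lambda>0$. No upper bound on $H$ is required, and $H$ may tend to $-\infty$ in some directions of $p$.

\medskip
\noindent\textbf{Setting II: degenerate second order equations.}
There are constants $\beta\in[0,1]$, $m\geqslant1$, $\Lambda>0$ and $0<a\leqslant b$ such that:
\begin{itemize}
\item[\textbf{(V1)}] H\"older diffusion: $\|A_{\mu\nu}\|\leqslant\Lambda$ and $\|PA_{\mu\nu}(x)P^{-1}-A_{\mu\nu}(y)\|\leqslant\Lambda d(x,y)^\beta$, where $P$ is the parallel transport along any minimizing geodesic from $x$ to $y$;
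\item[\textbf{(V2)}] Growth: $a|p|^m-\kappa(|u|)\leqslant H(x,u,p)\leqslant b|p|^m+\kappa(|u|)$, where $\kappa\geqslant0$ is nondecreasing and $\kappa(r)=o(r^m)$ as $r\to+\infty$;
\item[\textbf{(V3)}] $m+\beta>2$.
\end{itemize}

In Setting I there may be no continuous solution for any $c$ (Example \ref{exjump}). We therefore use the following notion.

\begin{de}\label{def}
A \emph{subsolution} of \eqref{E} is a bounded upper semicontinuous viscosity subsolution. A \emph{supersolution} is a bounded lower semicontinuous viscosity supersolution. A \emph{solution} is a subsolution $u$ whose lower semicontinuous envelope $u_*$ is a supersolution. The \emph{admissible set} is
\[
\CC:=\{c\in\R:\ \eqref{E}\text{ has a solution}\}.
\]
\end{de}

For continuous $u$ this is the usual definition. The requirement that $u$ itself be semicontinuous matters. Without it, given a continuous subsolution lying above a continuous supersolution, one would get a ``solution'' by using them on two complementary dense sets.

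\medskip
\noindent$\bullet$ \textbf{Solvability for a given constant.}
\medskip

Since $H$ is not monotone in $u$, a subsolution need not lie below a supersolution, and it cannot be moved there by subtracting a constant. The first theorem says that their relative position is irrelevant.

\begin{thm}\label{A}
In Setting I or II, the following are equivalent for every $c\in\R$.
\begin{itemize}
\item[(1)] \eqref{E} has a solution.
\item[(2)] \eqref{E} has a subsolution and a supersolution, not necessarily ordered.
\end{itemize}
In Setting II they imply that \eqref{E} has a continuous solution.

Suppose moreover that the comparison principle holds between locally bounded semicontinuous sub- and supersolutions of the Cauchy problem for
\begin{equation}\label{evol}
w_t+G(x,D^2w)+H(x,w,Dw)=c .
\end{equation}
Then (1) and (2) are also equivalent to:
\begin{itemize}
\item[(3)] On $M\times[0,+\infty)$, equation \eqref{evol} has a subsolution bounded from below and a supersolution bounded from above.
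\end{itemize}
\end{thm}

\noindent$\bullet$ \textbf{The admissible set.}
\medskip

Put $F(x,u,p,X)=G(x,X)+H(x,u,p)$ and
\begin{align*}
\cl&:=\inf_{\va\in \mathrm{USC}(M)}\ \sup\big\{F(x,\va(x),p,X):\ x\in M,\ (p,X)\in J^{2,+}\va(x)\big\},\\
\cg&:=\sup_{\psi\in \mathrm{LSC}(M)}\ \inf\big\{F(x,\psi(x),p,X):\ x\in M,\ (p,X)\in J^{2,-}\psi(x)\big\}.
\end{align*}

\begin{thm}\label{B}
In Setting I or II, the set $\CC$ is a nonempty interval with endpoints $\cl\leqslant\cg$. A finite endpoint belongs to $\CC$ if and only if the outer extremum in its formula is attained. Moreover, for every $t\in\R$ there are $c\in\CC$ and a solution $u$ of \eqref{E} with $\inf_M u=t$.
\end{thm}

\noindent$\bullet$ \textbf{Optimality of the assumptions.}

\begin{thm}\label{C}
Let $\Z$ be any nonempty finite family of smooth vector fields on $M$.
\begin{itemize}
\item[(1)] Let $G=0$ and suppose that (Z1) fails. Then there is a Hamiltonian satisfying \eqref{lin}, convex in $p$ and independent of $u$, with $\CC=\emptyset$.
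\item[(2)] Let $G=0$ and suppose that (Z1) holds and (Z2) fails. Then for every closed set $S\subset\R$ there is a Hamiltonian satisfying \eqref{lin}, convex in $p$ and uniformly Lipschitz in $u$, with $\CC=S$, $\cl=-\infty$ and $\cg=+\infty$.
\item[(3)] Let $n\geqslant2$, $m\geqslant1$, $\beta\geqslant0$ and $m+\beta\leqslant2$. Then there are a linear $G$ and a Hamiltonian $H=|p|^m+V(x)$ satisfying (V1) and (V2) with $\CC=\emptyset$.
\end{itemize}
\end{thm}

Thus \emph{$\CC$ is a nonempty interval for every $H$ satisfying (Z3) if and only if $\Z$ satisfies (Z1) and (Z2)}. For $n\geqslant2$, it is a nonempty interval for all $G$, $H$ satisfying (V1) and (V2) if and only if $m+\beta>2$.

\begin{re}\label{rem}
We comment on the scope of these results.
\begin{itemize}
\item[$\star$] Let $H$ be uniformly Lipschitz in $u$, and either superlinear, or convex and coercive, in $p$. Then $H\geqslant\delta|p|-\lambda(1+|u|)$ for some $\delta,\lambda>0$. So Setting I holds with $\Z=\{\pm Y_i\}$, where the $Y_i$ span every tangent space and $|Y_i|\leqslant\delta$. This covers the Hamiltonians of \cite{WY}, of \cite{NWY} and of \cite[Theorem 1.2]{JMT}. Solutions are then Lipschitz. In the Tonelli case our $\cl$, $\cg$ equal those of \cite{WY}, since both pairs are the endpoints of $\CC$.
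\item[$\star$] If $\Z=-\Z$, as for sub-Riemannian Hamiltonians, then (Z1) implies (Z2) and all solutions are continuous. In general, solutions in Setting I satisfy $u=(u_*)^*$. Both facts are proved in Section \ref{secpaths}.
\item[$\star$] Theorem \ref{C} is about classes of equations; a particular equation outside our settings may still have an interval as its admissible set. Parts (1) and (2) refer to solutions in the sense of Definition \ref{def}. When $G\neq0$, we do not treat Hamiltonians that violate (V2).
\end{itemize}
\end{re}

\subsection{Historical remarks}

For Tonelli Hamiltonians that are Lipschitz in $u$, Wang, Wang and Yan \cite{WWY} showed that $\CC\neq\emptyset$. Jing, Mitake and Tran \cite{JMT} extended this to continuous superlinear Hamiltonians without convexity. The closest earlier work is that of Wang and Yan \cite{WY}. In the Tonelli case they proved that $\CC$ is an interval, found formulas for its endpoints, and gave semigroup criteria for solvability, one of which corresponds to Theorem \ref{A}(3). Ni, Wang and Yan \cite{NWY} obtained such criteria for continuous convex coercive Hamiltonians. Semicontinuous solutions of convex contact equations are studied in \cite{IWWY}, and the model $H(x,Du)+\lambda(x)u=c$ with a sign-changing $\lambda$ in \cite{NW}. All these papers concern first order equations.

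For Hamiltonians independent of $u$, replacing coercivity by controllability is a classical idea. See Arisawa \cite{Ar} and Agrachev and Lee \cite{AL}, and see \cite{Ba,CNS} for noncoercive cell problems arising in homogenization. Iturriaga and S\'anchez Morgado \cite{IS} recently proved weak KAM theorems for sub-Riemannian Lagrangians that depend on $u$. We know of no earlier description of $\CC$ for general non-monotone equations that are noncoercive or degenerate of second order.

Our proofs use no action functions, and they borrow the following ideas.
\begin{itemize}
\item The reduction of unordered barriers to ordered ones through solutions with a free constant goes back to Amann, Ambrosetti and Mancini \cite{AAM}, for semilinear elliptic problems.
\item The fixed point map of Section \ref{seckey} is that of \cite{JMT} with one more scalar variable.
\item Proposition \ref{acc} is Krener's accessibility argument \cite{Kr}.
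\item Doubling variables with unequal weights to bound oscillations is taken from Barles and Souganidis \cite{BS} and Ley and Nguyen \cite{LN}. For $m>2$, H\"older estimates that need no regularity of the diffusion are due to Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}.
\end{itemize}
The main difficulty in Setting I is that approximate solutions are not equicontinuous, and no comparison principle identifies their two half-relaxed limits. We use accessibility to show that, along a suitable subsequence, the lower limit is the lower semicontinuous envelope of the upper one.

\subsection{Notations}

\begin{itemize}
\item $d$ is the Riemannian distance and $B_r(x)$ the open ball. $D^2$ is the Riemannian Hessian. We identify $TM$ and $T^*M$ when convenient.
\item $\mathrm{USC}(M)$ and $\mathrm{LSC}(M)$ are the sets of \emph{bounded} upper and lower semicontinuous functions. The semicontinuous envelopes of $u$ are $u^*$ and $u_*$, and $\osc u=\sup u-\inf u$.
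\item $D^\pm u(x)$ are the Fr\'echet semidifferentials. $J^{2,\pm}u(x)$ are the second order semijets and $\bar J^{2,\pm}u(x)$ their closures.
\item $e^{sZ}$ is the flow of $Z$. The infimum of the durations of the paths from $x$ to $y$ is $T(x,y)\in[0,+\infty]$; in particular $T(x,x)=0$.
\end{itemize}

Section 2 contains the a priori estimates. Theorem \ref{A} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{B} and \ref{C}, followed by examples. Three auxiliary statements from Section 2 are proved in the Appendix.

\section{Preliminaries}

We use the following standard facts from \cite{CIL,I}: stability under half-relaxed limits, Perron's method, and the fact that $(\sup v)^*$ is a subsolution when $v$ ranges over a uniformly bounded family of subsolutions. They do not need monotonicity in $u$. We also use that, for $v\in\mathrm{USC}(M)$ and $x\in M$,
\begin{equation}\label{dense}
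\text{there are }x_i\to x\text{ with }v(x_i)\to v(x)\text{ and }J^{2,+}v(x_i)\neq\emptyset .
\end{equation}

\subsection{Paths and subsolutions}\label{secpaths}

\begin{prop}\label{acc}
Assume (Z1).
\begin{itemize}
\item[(1)] For all $x\in M$ and $\eps>0$ there are an open neighbourhood $U$ of $x$ and a nonempty open set $W\subset B_\eps(x)$ such that $T<\eps$ on $U\times W$.
\item[(2)] If (Z2) also holds, then $T_0:=\sup_{M\times M}T<+\infty$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Fix $\delta>0$. We claim that for each $l\leqslant n$ there are $Z_1,\dots,Z_l\in\Z$ such that
\[
\Phi_l(x,s):=e^{s_lZ_l}\circ\dots\circ e^{s_1Z_1}(x)
\]
has rank $l$ in $s$ at some point of $(0,\delta)^l$. This is trivial for $l=0$. Suppose that it holds for some $l<n$. Then a small open subset of $(0,\delta)^l$ is mapped diffeomorphically onto an embedded $l$-dimensional submanifold. By (Z1), some $Z_{l+1}\in\Z$ is not tangent to it at some point $\Phi_l(x,s)$. Hence $\Phi_{l+1}(x,\cdot)$ has rank $l+1$ at $(s,0)$, and so at $(s,s_{l+1})$ for small $s_{l+1}>0$. The claim follows.

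For $l=n$, the map $(x',s)\mapsto(x',\Phi_n(x',s))$ is a local diffeomorphism at some point of $\{x\}\times(0,\delta)^n$. So the image of $M\times(0,\delta)^n$ contains a nonempty open product $U\times W$ with $x\in U$. For small $\delta$ these sets have the required properties.

(2) The family $-\Z$ also satisfies (Z1). Given $x$ and $y$, take $U,W$ for $(\Z,x)$ and $U',W'$ for $(-\Z,y)$, with $\eps=1$. Fix $z\in W$ and $z'\in W'$. Then $T\leqslant2+T(z,z')<+\infty$ on $U\times U'$. We conclude by compactness.
\end{proof}

The next two propositions are proved in the Appendix.

\begin{prop}\label{flow}
Let $Z$ be a smooth vector field, and let $v\in\mathrm{USC}(M)$ satisfy $\langle Z,Dv\rangle\leqslant1$ in the viscosity sense. Then $v(e^{sZ}x)\leqslant v(x)+s$ for all $x\in M$ and $s\geqslant0$.
\end{prop}

\begin{prop}\label{pen}
Let $v\in\mathrm{LSC}(M)$ and $\ell\geqslant0$. Let $\tau:M\to[0,+\infty]$ be lower semicontinuous and not identically $+\infty$, with
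\[
\tau(e^{-sZ}z)\leqslant\tau(z)+\ell s,\quad\forall z\in M,\ Z\in\Z,\ s\geqslant0 .
\]
Then there are a minimum point $\bar x$ of $v+\tau$, points $x_i\to\bar x$ and $p_i\in D^-v(x_i)$ such that
\[
v(x_i)\to v(\bar x),\qquad\limsup_{i\to\infty}\ \max_{Z\in\Z}\langle Z(x_i),p_i\rangle\leqslant\ell .
\]
\end{prop}

Let $\rho$ be a function of the kind occurring in (Z3), and put $\Psi(r)=\int_0^r ds/\rho(s)$. This is an increasing $C^1$ diffeomorphism of $\R$. Suppose that $u\in\mathrm{USC}(M)$ satisfies, in the viscosity sense,
\begin{equation}\label{rho}
\langle Z,Du\rangle\leqslant\rho(u),\quad\forall Z\in\Z .
\end{equation}
If $p\in D^+(\Psi\circ u)(x)$, then $\rho(u(x))p\in D^+u(x)$. So Proposition \ref{flow} applies to $\Psi\circ u$ and gives
\begin{equation}\label{dom}
\Psi(u(y))\leqslant\Psi(u(x))+T(x,y),\quad\forall x,y\in M .
\end{equation}
Under (Z1) and (Z2) we obtain
\begin{equation}\label{harn}
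\sup_M\Psi(u)\leqslant\inf_M\Psi(u)+T_0,\qquad
\sup_W\Psi(u)\leqslant\inf_U\Psi(u)+\eps ,
\end{equation}
where $U$ and $W$ are the sets of Proposition \ref{acc}(1). Note that they do not depend on $u$.

We can now justify the second item of Remark \ref{rem}. If $\Z=-\Z$, then $T<2\eps$ on $U\times U$. This gives (Z2) because $M$ is connected, and it gives the continuity of $u$ by \eqref{dom}. In general, Proposition \ref{acc}(1) for $-\Z$ provides a nonempty open subset of $B_\eps(x)$ on which $\Psi(u)\geqslant\Psi(u(x))-\eps$. Hence $u=(u_*)^*$.

\subsection{Estimates for second order equations}

The following form of the Crandall--Ishii lemma is proved in the Appendix.

\begin{lem}\label{CI}
Let $v\in\mathrm{USC}(M)$, $w\in\mathrm{LSC}(M)$, $\theta\in C^\infty(M)$ and $L>0$. Let $(x,y)$ be a maximum point of
\[
v(x')-Lw(y')+\theta(y')-f\big(d(x',y')^2\big).
\]
Write $d=d(x,y)$, and assume that $f$ is smooth, increasing and concave near $d^2$. Let $P$ be the parallel transport along a minimizing geodesic from $x$ to $y$, and put
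\[
\sigma=\sup_{\mu,\nu}\big\|PA_{\mu\nu}(x)^{1/2}P^{-1}-A_{\mu\nu}(y)^{1/2}\big\| .
\]
Then for every $\delta>0$ there are $(p,X)\in\bar J^{2,+}v(x)$ and $(q,Y)\in\bar J^{2,-}w(y)$ with $|p|=2d\,f'(d^2)$, $Lq=Pp+D\theta(y)$ and
\[
LG(y,Y)-G(x,X)\leqslant Cf'(d^2)(\sigma^2+d^2)+C\|D^2\theta\|_\infty+\delta .
\]
The constant $C$ depends only on $M$ and $\sup\|A_{\mu\nu}\|$.
\end{lem}

In the rest of this section we assume (V1) and (V3), so that $m>1$. For $k\geqslant0$ we consider the inequalities
\begin{align}
G(x,D^2u)+a|Du|^m&\leqslant k,\label{sub}\\
G(x,D^2u)+b|Du|^m&\geqslant-k.\label{sup}
\end{align}
Fix $L>1$ with $2^mbL^{1-m}\leqslant a/2$, and put
\[
\alpha=\frac{m+\beta-2}{m-1}\in(0,1].
\]
The constants $C,C_0,C_1$ in this section depend only on $M,m,\beta,\Lambda,a,b$.

\begin{lem}\label{core}
There is $C_0$ with the following property. Let $\theta\in C^\infty(M)$ and
\[
K\geqslant C_0\big(1+k^{1/m}+\|D\theta\|_\infty+\|D^2\theta\|_\infty\big).
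\]
Let $x\neq y$. Let $v\in\mathrm{USC}(M)$ satisfy \eqref{sub} near $x$, and let $w\in\mathrm{LSC}(M)$ satisfy \eqref{sup} near $y$. Then $(x,y)$ is not a maximum point of
\[
v(x')-Lw(y')+(L-1)\theta(y')-Kd(x',y')^\alpha .
\]
\end{lem}

\begin{proof}
Suppose that it is. Apply Lemma \ref{CI} with $f(r)=Kr^{\alpha/2}$, $\delta=1$, and $(L-1)\theta$ in place of $\theta$. Put
\[
s=|p|=K\alpha d^{\alpha-1}\geqslant K\alpha(\operatorname{diam}M)^{\alpha-1}.
\]
For large $C_0$ we have $s\geqslant(L-1)\|D\theta\|_\infty$, and hence $|q|\leqslant2s/L$.

Nonnegative matrices satisfy $\|A^{1/2}-B^{1/2}\|^2\leqslant\|A-B\|$ \cite[Theorem X.1.1]{Bh}. So $\sigma^2\leqslant\Lambda d^\beta$. Also $f'(d^2)=s/(2d)$. Subtracting $L$ times \eqref{sup} from \eqref{sub}, we get
\[
\frac a2s^m\leqslant a|p|^m-Lb|q|^m\leqslant(1+L)k+C_1sd^{\beta-1}+C_1\|D^2\theta\|_\infty+1 .
\]
Since $(\alpha-1)(m-1)=\beta-1$, we have $sd^{\beta-1}=(K\alpha)^{1-m}s^m$. For large $C_0$ it follows that
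\[
\frac a4s^m\leqslant(1+L)k+C_1\|D^2\theta\|_\infty+1 .
\]
This contradicts the lower bound on $s$ if $C_0$ is large enough.
\end{proof}

\begin{prop}\label{osc}
If $u\in C(M)$ satisfies \eqref{sub} and \eqref{sup} on $M$, then $\osc u\leqslant C(1+k^{1/m})$.
\end{prop}

\begin{proof}
In Lemma \ref{core} take $v=w=u$, $\theta\equiv\min u$ and $K=C_0(1+k^{1/m})$. The maximum is attained on the diagonal, where the function is nonpositive. Now let $x'$ be a maximum point and $y'$ a minimum point of $u$.
\end{proof}

We also need compactness in the presence of obstacles.

\begin{prop}\label{equi}
Let $G_j$ satisfy (V1) with constants independent of $j$. Let $\va_j\leqslant u_j\leqslant\psi_j$ be continuous functions, with $\{u_j\}$ uniformly bounded. Assume that $u_j$ satisfies \eqref{sub} in $\{u_j>\va_j\}$ and \eqref{sup} in $\{u_j<\psi_j\}$, with $G_j$ in place of $G$. Then $\{u_j\}$ is equicontinuous in each of the following cases.
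\begin{itemize}
\item[(a)] $\va_j$ and $\psi_j$ do not depend on $j$.
\item[(b)] $G_j=G$ and
\begin{equation}\label{obst}
\va_j(x)=\max_{z\in M}\{\va(z)-jd(x,z)^\alpha\},\quad
\psi_j(x)=\eps_j+\min_{z\in M}\{\psi(z)+jd(x,z)^\alpha\},
\end{equation}
where $\eps_j\in\R$, $\va\in\mathrm{USC}(M)$ satisfies \eqref{sub} on $M$, and $\psi\in\mathrm{LSC}(M)$ satisfies \eqref{sup} on $M$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\eta,R>0$. We show that there are $K$ and $j_0$ such that
\begin{equation}\label{star}
u_j(x)-u_j(y)\leqslant(L-1)\big(u_j(y)-\theta(y)\big)+Kd(x,y)^\alpha+\eta
\end{equation}
for all $j\geqslant j_0$, all $x,y\in M$ and all smooth $\theta\leqslant u_j$ with $\|D\theta\|_\infty+\|D^2\theta\|_\infty\leqslant R$.

Take $K\geqslant C_0(1+k^{1/m}+R)$. Suppose that \eqref{star} fails, and let $(x,y)$ maximize its left side minus its right side. Then
\[
u_j(x)-u_j(y)>Kd(x,y)^\alpha+\eta,
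\]
so $x\neq y$.

In case (a), this inequality forces $d(x,y)$ to be small when $K$ is large. We choose $K$ so large that $\va_j(x)-\va_j(y)\leqslant\eta$ and $\psi_j(x)-\psi_j(y)\leqslant\eta$. Then $u_j(x)>\va_j(x)$ and $u_j(y)<\psi_j(y)$. This contradicts Lemma \ref{core} with $v=w=u_j$.

In case (b), put $v=u_j$ if $u_j(x)>\va_j(x)$. Otherwise $u_j(x)=\va(z)-jd(x,z)^\alpha$ for some $z$. Since $\va\leqslant u_j$ and $d^\alpha$ is a distance, maximality in the first variable gives
\[
jd(x,z)^\alpha\leqslant u_j(z)-u_j(x)\leqslant Kd(x,z)^\alpha .
\]
For $j>K$ we get $z=x$, so $u_j(x)=\va(x)$, and we put $v=\va$.

Similarly, put $w=u_j$ if $u_j(y)<\psi_j(y)$. Otherwise $u_j(y)=\eps_j+\psi(z)+jd(y,z)^\alpha$ for some $z$, and
\[
Ljd(y,z)^\alpha\leqslant L\big(u_j(y)-u_j(z)\big)\leqslant Kd(y,z)^\alpha+LR\,d(y,z).
\]
For large $j$ we get $z=y$, and we put $w=\psi+\eps_j$.

In every case $v\leqslant u_j\leqslant w$, $v(x)=u_j(x)$ and $w(y)=u_j(y)$. So $(x,y)$ is a maximum point of the function in Lemma \ref{core}, which is again a contradiction.

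\medskip
\noindent\textbf{Step 2.} Let $N=\sup_j\osc u_j$ and
\[
\omega(r)=\limsup_{j\to\infty}\ \max_{d(x,y)\leqslant r}|u_j(x)-u_j(y)| .
\]
Fix a small $r>0$. For each $y$ choose a smooth $\zeta_y\geqslant0$ with $\zeta_y(y)=0$ and $\zeta_y=1$ outside $B_r(y)$, with $C^2$ norm bounded independently of $y$. Then $\theta=\inf_{B_r(y)}u_j-N\zeta_y$ lies below $u_j$. For $d(x,y)\leqslant\delta\leqslant r$, inequality \eqref{star} gives
\[
L\big(u_j(x)-u_j(y)\big)\leqslant(L-1)\Big(u_j(x)-\inf_{B_r(y)}u_j\Big)+K\delta^\alpha+\eta .
\]
Hence $L\omega(\delta)\leqslant(L-1)\omega(2r)+K\delta^\alpha+\eta$. Let $\delta\to0$, and then $r,\eta\to0$. We obtain $L\omega(0^+)\leqslant(L-1)\omega(0^+)$, so $\omega(0^+)=0$. As each $u_j$ is uniformly continuous, the sequence is equicontinuous.
\end{proof}

\section{Existence of solutions for a given constant}

Theorem \ref{A} will follow from Proposition \ref{ordered}, which treats ordered barriers, and Proposition \ref{key}, which reduces the general case to the ordered one.

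\subsection{Approximating equations}

We call a pair $(G,H)$ \emph{regular} if the fields $A_{\mu\nu}^{1/2}$ are equi-Lipschitz and
\[
H(x,u,p)=a|p|^m+h(x,u,p)
\]
with $a>0$, $m>1$ and $h$ continuous with compact support. A regular pair satisfies (V1) and (V3) with $\beta=1$.

In both settings we approximate $(G,H)$ by regular pairs $(G_j,H_j)$. Let $\chi_j:T^*M\times\R\to[0,1]$ be continuous, compactly supported, and equal to $1$ where $|u|+|p|\leqslant j$. Put
\[
H_j=\chi_jH+(1-\chi_j)\,a|p|^m .
\]

In Setting I we take $a=1$, $m=2$ and $G_j=0$. If $H_j\leqslant k$ at a point, then $H\leqslant k$ or $|p|^2\leqslant k$ there. After multiplying each $\rho_k$ by a constant, we may therefore assume that $H$ and all $H_j$ satisfy (Z3) with the same functions $\rho_k$.

In Setting II we take $a$ and $m$ from (V2). Then each $H_j$ satisfies (V2) with the same data. To define $G_j$, regard the $A_{\mu\nu}$ as symmetric $2$-tensors, mollify them at scale $1/j$ in the charts of a fixed finite atlas, glue with a fixed partition of unity, and add $j^{-1}\mathrm{Id}$. The resulting fields satisfy (V1) with the same $\beta$ and a constant independent of $j$. They converge to $A_{\mu\nu}$ uniformly in $x,\mu,\nu$. For fixed $j$ they are equi-Lipschitz and bounded below by $j^{-1}\mathrm{Id}$, so their square roots are equi-Lipschitz.

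In both settings $G_j+H_j\to G+H$ locally uniformly.

\begin{lem}\label{Q}
For each $k\in\R$ there is an increasing function $Q_k:\R\to\R$, with $Q_k(t)\to-\infty$ as $t\to-\infty$, that has the following property. Let $c'\leqslant k$. Let $u$ be a solution of $(E_{c'})$ for $(G,H)$ or for some $(G_j,H_j)$, and in Setting II assume that $u$ is continuous. Then
\[
\sup u\leqslant Q_k(\inf u).
\]
\end{lem}

\begin{proof}
In Setting I, $u$ satisfies \eqref{rho} with $\rho=\rho_k$. By \eqref{harn} we can take $Q_k(t)=\Psi^{-1}(\Psi(t)+T_0)$.

In Setting II, let $N=\|u\|_\infty$ and $t=\min u$. Testing with constants at the extreme points of $u$ gives $|c'|\leqslant\kappa(N)$. So $u$ satisfies \eqref{sub} and \eqref{sup} with $2\kappa(N)$ in place of $k$. By Proposition \ref{osc} and $\kappa(r)=o(r^m)$, there is $C'$ independent of $u$ and $j$ such that
\[
\osc u\leqslant\tfrac13N+C'\leqslant\tfrac13(|t|+\osc u)+C' .
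\]
We can take $Q_k(t)=t+\frac12|t|+\frac32C'$.
\end{proof}

Let $\va\leqslant\psi$ be continuous. We say that $v\in C(M)$ \emph{solves an equation between $\va$ and $\psi$} if $\va\leqslant v\leqslant\psi$, $v$ is a subsolution in $\{v>\va\}$, and $v$ is a supersolution in $\{v<\psi\}$.

At a point where $v=\va$ we have $J^{2,+}v\subset J^{2,+}\va$, and at a point where $v=\psi$ we have $J^{2,-}v\subset J^{2,-}\psi$. So if $\va$ is a subsolution and $\psi$ a supersolution, such a $v$ is a solution on all of $M$.

\begin{lem}\label{res}
Let $(G,H)$ be regular, let $c\in\R$, and let $\va\leqslant\psi$ be continuous. For every $w\in C(M)$ there is a unique $v=\mathcal Rw\in C(M)$ that solves
\begin{equation}\label{frozen}
v-w(x)+G(x,D^2v)+H(x,w(x),Dv)=c
\end{equation}
between $\va$ and $\psi$. The map $\mathcal R:C(M)\to C(M)$ is continuous and sends bounded sets to relatively compact sets.
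\end{lem}

\begin{proof}
Write \eqref{frozen} as $\mathcal F_w[v]=0$. For functions lying between $\va$ and $\psi$, the problem is equivalent to
\begin{equation}\label{double}
\max\big\{\min\{\mathcal F_w[v],\,v-\va\},\,v-\psi\big\}=0 .
\end{equation}
Let $v_1$ be a subsolution of \eqref{double} for $w_1$, and $v_2$ a supersolution for $w_2$, both lying between $\va$ and $\psi$. We claim that
\begin{equation}\label{comp}
\max(v_1-v_2)\leqslant\|w_1-w_2\|_\infty+\sup_{x,p}\big|h(x,w_1(x),p)-h(x,w_2(x),p)\big| .
\end{equation}

We may assume that $\gamma:=\max(v_1-v_2)>0$. Let $(x_i,y_i)$ maximize $v_1(x)-v_2(y)-i\,d(x,y)^2$. Then $i\,d(x_i,y_i)^2\to0$ and $v_1(x_i)-v_2(y_i)\geqslant\gamma$. Since the obstacles are continuous, $v_1(x_i)>\va(x_i)$ and $v_2(y_i)<\psi(y_i)$ for large $i$.

Apply Lemma \ref{CI} with $L=1$, $\theta=0$ and $\delta=1/i$. Here $\sigma\leqslant Cd(x_i,y_i)$ and $q_i=Pp_i$. So the terms $a|p_i|^m$ and $a|q_i|^m$ cancel, and
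\[
\gamma\leqslant w_1(x_i)-w_2(y_i)+h(y_i,w_2(y_i),Pp_i)-h(x_i,w_1(x_i),p_i)+o(1).
\]
As $h$ is continuous with compact support, \eqref{comp} follows.

The functions $\va$ and $\psi$ are a subsolution and a supersolution of \eqref{double}. Perron's method gives a function $v$ between them such that $v^*$ is a subsolution and $v_*$ a supersolution. By \eqref{comp}, $v$ is continuous and unique, and it depends continuously on $w$. The compactness follows from Proposition \ref{equi}(a).
\end{proof}

\subsection{Ordered barriers}

\begin{prop}\label{ordered}
In Setting I or II, let $\va$ be a subsolution and $\psi$ a supersolution of \eqref{E}, with $\va\leqslant\psi$. Then \eqref{E} has a solution, which in Setting II can be taken continuous.
\end{prop}

\begin{proof}
\textbf{Setting I.} Let $\mathcal P$ be the set of subsolutions $v$ with $v\geqslant\va$ and $v_*\leqslant\psi$. It contains $\va$, and its elements satisfy \eqref{harn} with $\rho=\rho_c$. By the first inequality in \eqref{harn}, $\mathcal P$ is uniformly bounded. Hence $u=(\sup_{v\in\mathcal P}v)^*$ is a subsolution.

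Given $x$ and $\eps$, take $U$ and $W$ from Proposition \ref{acc}. Every $v\in\mathcal P$ satisfies $\inf_Uv\leqslant v_*(x)\leqslant\psi(x)$. Since $W$ is open, the second inequality in \eqref{harn} gives
\[
\Psi(u)\leqslant\Psi(\psi(x))+\eps\quad\text{on }W\subset B_\eps(x).
\]
Letting $\eps\to0$, we get $u_*(x)\leqslant\psi(x)$. So $u$ is the largest element of $\mathcal P$.

Suppose that $u_*$ is not a supersolution. Then there are $x_0$ and a smooth $\phi$ such that $u_*-\phi$ has a strict minimum $0$ at $x_0$ and $H(x_0,\phi(x_0),D\phi(x_0))<c$. Since $\phi\leqslant\psi$ and $\psi$ is a supersolution, $\phi(x_0)<\psi(x_0)$.

Choose $r$ small, and then $\delta>0$ small. Then $\phi+\delta$ is a classical subsolution lying below $\psi$ in $B_r(x_0)$, and it lies below $u_*$ in $B_r(x_0)\setminus B_{r/2}(x_0)$. Let $\tilde u=\max\{u,\phi+\delta\}$ in $B_r(x_0)$ and $\tilde u=u$ elsewhere. This is a subsolution, and $\tilde u_*=\max\{u_*,\phi+\delta\}$ in the ball. Thus $\tilde u\in\mathcal P$ and $\tilde u_*(x_0)>u_*(x_0)$, which contradicts the maximality of $u$.

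\medskip
\noindent\textbf{Setting II.} We first show that \eqref{E} can be solved between any two ordered continuous obstacles. Apply Schauder's theorem to the map $\mathcal R$ of $(G_j,H_j)$, on the set of continuous functions lying between the obstacles. A fixed point solves the $j$-th approximating equation between them. By (V2) and Proposition \ref{equi}(a), a subsequence of these fixed points converges uniformly. By stability, the limit solves \eqref{E} between the obstacles.

Now define $\va_j$ and $\psi_j$ by \eqref{obst}, with the least $\eps_j\geqslant0$ for which $\va_j\leqslant\psi_j$. These functions are continuous, $\va_j\downarrow\va$ and $\psi_j-\eps_j\uparrow\psi$. By Dini's theorem, $\eps_j\to0$. Let $u_j$ solve \eqref{E} between $\va_j$ and $\psi_j$. By (V2), Proposition \ref{equi}(b) applies with a large $k$. So a subsequence converges uniformly to some $u\in C(M)$ with $\va\leqslant u\leqslant\psi$.

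If $u(x)>\va(x)$, then the monotonicity of $\va_j$ shows that $u_j>\va_j$ on a fixed neighbourhood of $x$ for large $j$. So $u$ is a subsolution there. If $u(x)=\va(x)$, then $J^{2,+}u(x)\subset J^{2,+}\va(x)$. Hence $u$ is a subsolution on $M$. In the same way it is a supersolution.
\end{proof}

\subsection{Solutions with a free constant}\label{seckey}

\begin{prop}\label{key}
In Setting I or II, let $c\in\R$ and $t_0\leqslant t_1$. There are $c'\in\R$ and a solution $u$ of $(E_{c'})$, continuous in Setting II, such that
\begin{equation}\label{alt}
t_0\leqslant\inf u\leqslant t_1,\qquad
\inf u=t_1\ \text{ if }c'>c,\qquad
\inf u=t_0\ \text{ if }c'<c .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: regular pairs.} Let $(G,H)$ be regular and put $h_0=\|h\|_\infty$. For $R>0$ let $\mathcal K=\{z\in C(M):0\leqslant z\leqslant R\}$. We use Lemma \ref{res} with right-hand side $0$ and the constant obstacles $t_0-h_0$ and $t_1+R+h_0$.

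For $(t,z)\in[t_0,t_1]\times\mathcal K$, put $w=t+z$ and $v=\mathcal Rw$. The two obstacles are a subsolution and a supersolution of \eqref{frozen}, so
\[
v-w+G(x,D^2v)+H(x,w,Dv)=0\quad\text{on }M .
\]
Testing at the extreme points of $v$ gives $t-h_0\leqslant v\leqslant t+R+h_0$. Hence $v$ satisfies \eqref{sub} and \eqref{sup} with $b=a$ and $k=R+2h_0$. By Proposition \ref{osc},
\[
\osc v\leqslant C\big(1+(R+2h_0)^{1/m}\big).
\]
Since $m>1$, we can fix $R$ so large that the right side is at most $R$.

Let $\Pi$ be the nearest point projection of $\R$ onto $[t_0,t_1]$, and put $c'=c'(t,z)=t-\min v$. The map
\[
(t,z)\longmapsto\big(\Pi(t+c'-c),\ v-\min v\big)
\]
is continuous from $[t_0,t_1]\times\mathcal K$ into itself, and its image is relatively compact. By Schauder's theorem it has a fixed point. There $u:=w=v+c'$ solves $(E_{c'})$ and $\min u=t$. The equality $t=\Pi(t+c'-c)$ gives \eqref{alt}.

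\medskip
\noindent\textbf{Step 2: bounds.} Let $(c_j,u_j)$ be given by Step 1 for $(G_j,H_j)$. Testing at a minimum point of $u_j$ gives
\[
c_j\leqslant k:=\max\{|H(x,t,0)|:\ x\in M,\ t_0\leqslant t\leqslant t_1\}.
\]
By Lemma \ref{Q}, $t_0\leqslant u_j\leqslant Q_k(t_1)$. Testing at a maximum point now bounds $c_j$ from below. We pass to a subsequence with $c_j\to c'$ and $\min u_j\to t$.

The conditions \eqref{alt} pass to the limit, with $t$ in place of $\inf u$. So it remains to find a solution $u$ of $(E_{c'})$ with $\inf u=t$. In Setting II, Proposition \ref{equi}(a) applies, with constant obstacles that are never touched. We take for $u$ the uniform limit of a subsequence.

\medskip
\noindent\textbf{Step 3: the limit in Setting I.} Fix a countable base of open sets of $M$. By a diagonal argument we may assume that $\lim_j\inf_Uu_j$ exists for every $U$ in the base. For this subsequence put
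\[
\overline u(x)=\limsup_{j\to\infty,\ y\to x}u_j(y),\qquad
\underline u(x)=\liminf_{j\to\infty,\ y\to x}u_j(y).
\]
By stability, $\overline u$ is a subsolution and $\underline u$ a supersolution of $(E_{c'})$. Also $\min\underline u=t$ and $\underline u\leqslant(\overline u)_*$. We show that $(\overline u)_*\leqslant\underline u$.

Given $x$ and $\eps$, take $U$ and $W$ from Proposition \ref{acc}. After shrinking $U$, we may assume that it belongs to the base. There are $j_i\to\infty$ and $y_i\to x$ with $u_{j_i}(y_i)\to\underline u(x)$. Since the whole sequence $\inf_Uu_j$ converges, its limit is at most $\underline u(x)$. All $u_j$ satisfy \eqref{harn} with $\rho=\rho_k$, and therefore
\[
\limsup_{j\to\infty}\ \sup_W\Psi(u_j)\leqslant\Psi(\underline u(x))+\eps .
\]
As $W$ is open, $\Psi(\overline u)\leqslant\Psi(\underline u(x))+\eps$ on $W\subset B_\eps(x)$. Letting $\eps\to0$, we get $(\overline u)_*(x)\leqslant\underline u(x)$.

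Thus $u=\overline u$ is a solution of $(E_{c'})$ with $\inf u=t$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Clearly (1) implies (2) and (3).

Assume (2), with a subsolution $\va$ and a supersolution $\psi$. Choose $t_0\leqslant t_1$ such that
\[
t_1\geqslant\sup\va,\qquad Q_c(t_0)\leqslant\inf\psi ,
\]
and take $(c',u)$ from Proposition \ref{key}. There are three cases.
\begin{itemize}
\item If $c'=c$, then $u$ is a solution of \eqref{E}.
\item If $c'>c$, then $u_*$ is a supersolution of \eqref{E} and $u_*\geqslant t_1\geqslant\va$.
\item If $c'<c$, then $u$ is a subsolution of \eqref{E}, and $u\leqslant Q_c(t_0)\leqslant\psi$ by Lemma \ref{Q}.
\end{itemize}
In the last two cases Proposition \ref{ordered} gives a solution. In Setting II the solution obtained is continuous in all three cases.

Finally, assume the comparison principle and (3), with a subsolution $w_1$ and a supersolution $w_2$. Choose $t_0\leqslant t_1$ with $t_1\geqslant\sup w_1(\cdot,0)$ and $Q_c(t_0)\leqslant\inf w_2(\cdot,0)$, and take $(c',u)$ as before. If $c'=c$ we are done.

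If $c'>c$, then $w_1\leqslant u_*$ by comparison, so $w_1$ is bounded. By stability, $x\mapsto\limsup_{t\to+\infty,\,y\to x}w_1(y,t)$ is a subsolution of \eqref{E}. Together with the supersolution $u_*$, this gives (2).

If $c'<c$, then $u\leqslant w_2$, so $w_2$ is bounded. Its lower limit as $t\to+\infty$ is a supersolution of \eqref{E}. Together with the subsolution $u$, this gives (2). \qed

\section{The admissible set: structure and optimality}

\subsection{Proof of Theorem \ref{B}}

The last assertion is Proposition \ref{key} with $t_0=t_1=t$. In particular there is some $c_0\in\CC$.

Let $\CC^-$ (resp.\ $\CC^+$) be the set of $c$ for which \eqref{E} has a subsolution (resp.\ a supersolution). By the definition of $\cl$, the set $\CC^-$ consists of $(\cl,+\infty)$, together with $\cl$ exactly when the infimum is finite and attained. Likewise $\CC^+$ consists of $(-\infty,\cg)$, together with $\cg$ exactly when the supremum is finite and attained.

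By Theorem \ref{A}, $\CC=\CC^-\cap\CC^+$. Since $(-\infty,c_0]\subset\CC^+$ and $[c_0,+\infty)\subset\CC^-$, we get
\[
\CC=\big(\CC^-\cap(-\infty,c_0]\big)\cup\big(\CC^+\cap[c_0,+\infty)\big).
\]
The remaining assertions follow. \qed

\subsection{Proof of Theorem \ref{C}}

\noindent$\bullet$ \textbf{Failure of non-integrability.}
Let all $Z\in\Z$ be tangent to an embedded submanifold $N$ with $\dim N<n$. Fix $x_0\in N$ and $r>0$ such that $N_0=N\cap\overline{B_r(x_0)}$ is compact. This set is nowhere dense. A path from $x_0$ stays in $N_0$ as long as it stays in the ball. So there is $t>0$ such that every path from $x_0$ of duration at most $t$ ends in $N_0$. Put
\[
H(x,p)=\max\Big\{\max_{Z\in\Z}\langle Z(x),p\rangle-1,\ -d(x,x_0)\Big\}.
\]
Suppose that \eqref{E} has a solution $u$. By \eqref{dense} at $x_0$, we have $c\geqslant0$.

Fix $y\notin N_0$, and let $\tau$ be the lower semicontinuous envelope of $\frac12T(\cdot,y)$. Then $\tau(y)=0$. Compositions of flows of total duration at most $t$ are equi-Lipschitz. Hence no path of duration at most $t$ that starts close enough to $x_0$ ends at $y$. This gives $\tau(x_0)\geqslant t/2$.

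Apply Proposition \ref{pen} to $u_*$ and $\tau$, with $\ell=1/2$. Since $u_*$ is a supersolution,
\[
0\leqslant c\leqslant\limsup_{i\to\infty}H(x_i,p_i)\leqslant\max\{-1/2,\,-d(\bar x,x_0)\}.
\]
So $\bar x=x_0$, and
\[
u(y)\geqslant u_*(y)+\tau(y)\geqslant u_*(x_0)+\tau(x_0)\geqslant u_*(x_0)+t/2 .
\]
This holds for all $y$ in the dense set $M\setminus N_0$. As $u$ is upper semicontinuous, $u\geqslant u_*(x_0)+t/2$ on $M$, which is absurd. This proves (1).

\medskip
\noindent$\bullet$ \textbf{Failure of controllability.}
Call a set \emph{backward invariant} if every $e^{-sZ}$ with $Z\in\Z$ and $s\geqslant0$ maps it into itself. The set $\mathcal B(y)=\{z:T(z,y)<+\infty\}$ and its closure are backward invariant.

\medskip
\noindent\textbf{Step 1.} We find a nonempty closed backward invariant set $E$ such that from each point of $E$ some path leaves $E$.

There are $x,y$ with $T(x,y)=+\infty$. The open set $W$ that Proposition \ref{acc}(1) attaches to $x$ does not meet $\mathcal B(y)$. So $\overline{\mathcal B(y)}\neq M$. By compactness and Zorn's lemma, there is a minimal nonempty closed backward invariant set $E\neq M$. By minimality, $\overline{\mathcal B(z)}=E$ for all $z\in E$.

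Suppose that no path from some $x'\in E$ leaves $E$. The open set $W$ attached to $x'$ then lies in $E$, so it meets $\mathcal B(z)$ for every $z\in E$. Hence every point of $E$ can be reached from $x'$. It follows that no path starting in $E$ leaves $E$.

Now take any $z\in E$ and its sets $U,W$. We have just seen that $W\subset E$, and backward invariance gives $U\subset E$. So $E$ is open, which contradicts the connectedness of $M$.

\medskip
\noindent\textbf{Step 2.} Put $f(u)=\min\{1,\operatorname{dist}(-u,S)\}$, with $f\equiv1$ if $S=\emptyset$, and
\[
H(x,u,p)=\max\Big\{0,\ \max_{Z\in\Z}\langle Z(x),p\rangle\Big\}-u+d(x,E)f(u).
\]
For every $c$, large positive constants are subsolutions and large negative constants are supersolutions. So $\cl=-\infty$ and $\cg=+\infty$. If $c\in S$, then the constant $-c$ is a solution.

Conversely, let $u$ be a solution of \eqref{E}, and put $v=u+c$. By \eqref{dense},
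\begin{equation}\label{point}
v\geqslant d(\cdot,E)f(u)\geqslant0,\qquad\text{and hence}\qquad v_*\geqslant d(\cdot,E)f(u_*)\geqslant0 .
\end{equation}
Moreover $\langle Z,Dv\rangle\leqslant v$ for all $Z\in\Z$. Apply Proposition \ref{flow} to $\log(v+\delta)$ and let $\delta\to0$. This gives $v(e^{sZ}x)\leqslant e^sv(x)$ for $s\geqslant0$. The same inequality holds for $v_*$, because $e^{sZ}$ is a homeomorphism. So if $v_*$ vanishes at a point, it vanishes along all paths from that point.

Apply Proposition \ref{pen} to $u_*$ with $\ell=0$, where $\tau=0$ on $E$ and $\tau=+\infty$ elsewhere. We get $\bar x\in E$ with
\[
c\leqslant\limsup_{i\to\infty}H(x_i,u_*(x_i),p_i)\leqslant-u_*(\bar x).
\]
Thus $v_*(\bar x)=0$. By Step 1, $v_*(y)=0$ for some $y\notin E$. Now \eqref{point} gives $f(-c)=0$, that is, $c\in S$. This proves (2).

\medskip
\noindent$\bullet$ \textbf{The case $m+\beta\leqslant2$.}
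Here $1\leqslant m\leqslant2$. Fix $x_0\in M$, and write $r=d(\cdot,x_0)$ and $\ell=\log(1/r)$. Since $n\geqslant2$, there is an integer $j_0\geqslant1$ such that, where $0<r\leqslant e^{-j_0}$, the function $r$ is smooth and $\Delta r\geqslant1/(2r)$.

Take smooth functions $\xi_1,\xi_2:\R\to[0,1]$ with compact support in $(0,1)$, such that $\xi_2\not\equiv0$ and $\xi_1=1$ on the support of $\xi_2$. Put $\zeta_i(s)=\sum_{j\geqslant j_0}\xi_i(s-j)$. Where $0<r<e^{-j_0}$, define
\[
A=2r(r\ell)^{1-m}\zeta_1(\ell)\,(\mathrm{Id}-Dr\otimes Dr),\qquad
w=-\int_{j_0}^{\ell}\frac{\zeta_2(s)}{s}\,ds .
\]
Set $A=0$ and $w=0$ where $r\geqslant e^{-j_0}$, and set $A(x_0)=0$.

The field $A$ is continuous. Away from $x_0$ it is smooth, with $\|A\|\leqslant Cr^{2-m}$ and $\|\nabla A\|\leqslant Cr^{1-m}$. Use the first bound when $d(x,y)\geqslant r(x)/2$ and the second otherwise. This shows that $A$ satisfies (V1) with the exponent $2-m$, and hence with the exponent $\beta$.

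The function $w$ is smooth on $M\setminus\{x_0\}$ and tends to $-\infty$ at $x_0$. Its radial derivative is $w'=\zeta_2(\ell)/(r\ell)$, which lies between $0$ and $(r\ell)^{-1}$. Therefore
\begin{equation}\label{well}
\tr(AD^2w)=2r(r\ell)^{1-m}\zeta_1(\ell)\,w'\Delta r\geqslant(r\ell)^{1-m}w'\geqslant|Dw|^m
\end{equation}
where $0<r<e^{-j_0}$. Where $r\geqslant e^{-j_0}$, both ends of \eqref{well} vanish.

Consider the equation
\[
-\tr(AD^2u)+|Du|^m-d(x,x_0)=c .
\]
The field $A$ vanishes near each sphere $\{r=e^{-j}\}$, $j\geqslant j_0$. If there is a subsolution, \eqref{dense} gives $c\geqslant-e^{-j}$ for all these $j$, so $c\geqslant0$. If there is a supersolution $\psi$, then $\psi-w$ attains its minimum at some $x\neq x_0$, and \eqref{well} gives $c\leqslant-d(x,x_0)<0$. So no $c$ admits both, and $\CC=\emptyset$. This proves (3). \qed

\subsection{Examples}

In the first two examples, $g$ is any continuous function with $g(x,u)\geqslant-\lambda(1+|u|)$. We use Lobry's theorem \cite{Lo}: on a closed connected manifold, a family of volume preserving vector fields that satisfies H\"ormander's condition is controllable.

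\begin{ex}[G-equations]
On the flat torus $\mathbb T^n$, let $V$ be a smooth divergence free field of arbitrary size. Let
\[
H=s(x,u,p)|p|+\langle V(x),p\rangle+g(x,u),
\]
where $s$ is continuous and $s\geqslant\delta>0$. Setting I holds with $\Z=\{V\pm\delta e_i\}$. Here $H$ need not be coercive, convex, or bounded from below in $p$.
\end{ex}

\begin{ex}[A kinetic equation]
On $(\R/2\pi\mathbb Z)^3$ let
\[
H=p_1\cos x_3+p_2\sin x_3+|p_3|+g(x,u).
\]
Setting I holds with $\Z=\{\cos x_3\,\partial_1+\sin x_3\,\partial_2\pm\partial_3\}$.
\end{ex}

\begin{ex}[Time-periodic equations]
Let $N$ be closed and connected. Let $h(t,x,u,p)$ be continuous and $1$-periodic in $t$, with $h\geqslant\delta|p|-\lambda(1+|u|)$. On $M=N\times\R/\mathbb Z$, the equation
\[
u_t+h(t,x,u,D_xu)=c
\]
falls under Setting I with $\Z=\{\partial_t,\ \partial_t\pm Y_i\}$, where the $Y_i$ span $TN$ and $|Y_i|\leqslant\delta$. So the constants $c$ that admit a $1$-periodic solution form a nonempty interval.
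\end{ex}

\begin{ex}[Jumps are unavoidable]\label{exjump}
On $\R/2\pi\mathbb Z$ let $H=\max\{p,0\}+\cos x$ and $\Z=\{\partial_x\}$. A subsolution forces $c\geqslant1$ by \eqref{dense}. A supersolution forces $c\leqslant1$, by testing at its minimum. Hence $\CC=\{1\}$. A continuous solution would satisfy $u'\geqslant1-\cos x>0$ on $(0,2\pi)$ in the viscosity sense, and so could not be periodic. The function $x-\sin x$ on $(0,2\pi]$ is a solution in the sense of Definition \ref{def}.
\end{ex}

\begin{ex}[$\cg=+\infty$]
Let $G$ satisfy (V1), let $m+\beta>2$, and let $H=|p|^m+f(x)u+V(x)$ with $f,V$ continuous and $f\not\equiv0$. The function $f$ may change sign. Choose a sign $\pm$ and a Morse function $\phi$ whose critical points all lie in $\{\pm f>0\}$. Choose $R$ so large that
\[
G(x,D^2\phi)+f\cdot(\phi\pm R)\geqslant1
\]
near these points. For $\psi=s(\phi\pm R)$, the left side of \eqref{E} tends to $+\infty$ uniformly as $s\to+\infty$, because $m>1$. Thus $\cg=+\infty$. By Theorem \ref{A}, equation \eqref{E} has a continuous solution if and only if it has a subsolution.
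\end{ex}

\section{Appendix}

\subsection{Proof of Proposition \ref{flow}}

Suppose that $v(e^{s_0Z}x)>v(x)+s_0$ for some $x$ and $s_0>0$. For small $\delta>0$, the function $g(s)=s+\delta/(s_0+1-s)$ satisfies $g'>1$ and
\begin{equation}\label{gap}
v(e^{s_0Z}x)-g(s_0)>v(x)-g(0).
\end{equation}
Let $\phi\geqslant0$ be smooth and vanish only at $x$. Let $(y_i,s_i)$ maximize
\[
v(y)-g(s)-i\,\phi(e^{-sZ}y)\quad\text{on }M\times[0,s_0+1).
\]
The maximum is at least the left side of \eqref{gap}. Hence $e^{-s_iZ}y_i\to x$. By \eqref{gap} and the upper semicontinuity of $v$, we have $s_i>0$ for large $i$.

Differentiating in $s$ gives $g'(s_i)=i\,\langle Z,D\phi\rangle(e^{-s_iZ}y_i)$. On the other hand, $p=i\,D(\phi\circ e^{-s_iZ})(y_i)$ belongs to $D^+v(y_i)$. As $Z$ is invariant under its own flow, $\langle Z(y_i),p\rangle=g'(s_i)>1$, a contradiction. \qed

\subsection{Proof of Proposition \ref{pen}}

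Let $(x_i,z_i)$ minimize $v(x)+\tau(z)+i\,d(x,z)^2$. The minimum is at most $\min(v+\tau)$. So along a subsequence $x_i$ and $z_i$ have a common limit $\bar x$. By the lower semicontinuity of $v$ and $\tau$, the point $\bar x$ minimizes $v+\tau$, and
\[
v(x_i)\to v(\bar x),\qquad i\,d(x_i,z_i)^2\to0 .
\]

Write $\Gamma=d^2$, which is smooth near the diagonal. For large $i$ we have $p_i=-iD_x\Gamma(x_i,z_i)\in D^-v(x_i)$. Let $Z\in\Z$. Comparing $z_i$ with $e^{-sZ}z_i$ and letting $s\to0^+$, we obtain
\[
i\,\langle Z(z_i),D_z\Gamma(x_i,z_i)\rangle\leqslant\ell .
\]
Since $Z$ is Lipschitz, $|\langle Z(x),D_x\Gamma\rangle+\langle Z(z),D_z\Gamma\rangle|\leqslant C\Gamma$ near the diagonal. Hence
\[
\langle Z(x_i),p_i\rangle\leqslant\ell+Ci\,d(x_i,z_i)^2=\ell+o(1),
\]
as required. \qed

\subsection{Proof of Lemma \ref{CI}}

Let $\gamma:[0,1]\to M$ be the chosen geodesic, so that $|\dot\gamma|=d$. For $\xi\in T_xM$ and $\zeta\in T_yM$, let $\xi(t)$ and $\zeta(t)$ be their parallel extensions along $\gamma$, and put $J(t)=(1-t)\xi(t)+t\zeta(t)$. Near $(x,y)$ define a smooth function $\mathcal E$ by
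\[
\mathcal E(\exp_x\xi,\exp_y\zeta)=\int_0^1\Big|\frac{d}{dt}\exp_{\gamma(t)}J(t)\Big|^2dt .
\]
Then $\mathcal E\geqslant d(\cdot,\cdot)^2$, with equality at $(x,y)$. The first and second variation formulas give, at $(x,y)$,
\begin{gather*}
D_x\mathcal E=-2\dot\gamma(0),\qquad D_y\mathcal E=2\dot\gamma(1),\\
D^2\mathcal E[(\xi,\zeta)]\leqslant2|P\xi-\zeta|^2+Cd^2(|\xi|^2+|\zeta|^2).
\end{gather*}
Here brackets denote the value of a quadratic form, and $C$ depends only on the curvature of $M$.

Put $\Phi(x',y')=f(\mathcal E(x',y'))-\theta(y')$. Since $f$ is increasing, $(x,y)$ is a local maximum point of $v(x')-Lw(y')-\Phi(x',y')$. We apply \cite[Theorem 3.2]{CIL} in normal coordinates centred at $x$ and at $y$. For each $\delta'>0$ it gives $(p,X)\in\bar J^{2,+}v(x)$ and $(q,Y)\in\bar J^{2,-}w(y)$ with $p=D_x\Phi$, $Lq=-D_y\Phi$ and
\[
X[\xi]-LY[\zeta]\leqslant D^2\Phi[(\xi,\zeta)]+\delta'(|\xi|^2+|\zeta|^2).
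\]
The assertions on $p$ and $q$ follow. Since $f$ is concave,
\[
D^2\Phi[(\xi,\zeta)]\leqslant f'(d^2)\,D^2\mathcal E[(\xi,\zeta)]+\|D^2\theta\|_\infty|\zeta|^2 .
\]
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_xM$. Take $\xi=A_{\mu\nu}(x)^{1/2}e_i$ and $\zeta=A_{\mu\nu}(y)^{1/2}Pe_i$, so that $|P\xi-\zeta|\leqslant\sigma$. Summing over $i$, we get for small $\delta'$
\[
\tr(A_{\mu\nu}(x)X)-L\tr(A_{\mu\nu}(y)Y)\leqslant Cf'(d^2)(\sigma^2+d^2)+C\|D^2\theta\|_\infty+\delta .
\]
The right side does not depend on $\mu,\nu$, so it also bounds $LG(y,Y)-G(x,X)$. \qed

\end{document}
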